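# Quantum modularity of the Turaev–Viro invariants of the figure-eight knot at all roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Au found the leading asymptotic term of the Turaev–Viro invariant of the figure-eight knot complement at $e^{2\pi i/r}$. We determine the size of this invariant at every root of unity $e^{\pi ih/r}$, up to a factor $r^{O(1)}$, in terms of the continued fraction of $h/r$. We prove that it is quantum modular under the full modular group, to all orders and with no restriction on denominators. We also extend the Wong–Au asymptotics of the colored Jones polynomials to all hyperbolic cone angles.

## 1. Introduction

Let $V=2.0298\ldots$ be the hyperbolic volume of $S^3\setminus 4_1$. For $\tau\in\mathbb R$ and $M\in\mathbb Z$ put
$$
t_{M,k}(\tau)=2\sin(\pi M\tau)\prod_{j=1}^k(2\cos 2\pi M\tau-2\cos 2\pi j\tau),\qquad f_M(\tau)=\sum_{k\ge0}t_{M,k}(\tau).
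$$
The terms with $k\ge|M|$ vanish. The Habiro–Lê formula for the normalized colored Jones polynomial says that $f_M(\tau)=2\sin(\pi M\tau)J_M(4_1;e^{2\pi i\tau})$ for $M\ge1$. For a reduced fraction $h/r$ set
$$
T(h/r)=\frac1{2r}\sum_{M\bmod r}f_M(h/r)^2 .
$$
By Detcherry–Kalfagianni–Yang [DKY, Theorem 1.1], whose two parts cover odd and even $h$,
$$
T(h/r)=TV_r\big(S^3\setminus4_1;\,e^{\pi ih/r}\big)\qquad(r\ge3).
$$
The function $T$ is even and $1$-periodic. It vanishes on $\mathbb Z$, and $T(1/2)=1$.

The cone manifold on $S^3$ with singular set $4_1$ and cone angle $\alpha$ is hyperbolic for $0\le\alpha<2\pi/3$. With $\Lambda$ the Lobachevsky function, its volume is (see [Ka, §2.2])
$$
\operatorname{Vol}(\alpha)=2\Lambda(\vartheta+\tfrac\alpha2)+2\Lambda(\vartheta-\tfrac\alpha2),\qquad \vartheta=\tfrac12\arccos(\cos\alpha-\tfrac12).\tag{1}
$$

### Previous results

**Turaev–Viro invariants.** The Chen–Yang conjecture [CY] for $4_1$ was proved in [DKY]. The main theorem of Wong and Au [WA] refines it to
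$$
T(2/r)=2^{-1/2}3^{-3/4}(r/2)^{1/2}e^{rV/2\pi}(1+o(1))\qquad(r\text{ odd}).\tag{2}
$$
Later work, such as [CZ, Sh, KMW], treats other manifolds, again at $h=2$. Garoufalidis and Wheeler [GW, Conjecture 1] conjectured an all-orders form of (2) and computed its first terms numerically. Chen and Yang reported numerical evidence of exponential growth at other roots, such as $e^{3\pi i/r}$. I know of no earlier determination of the growth of $T(h/r)$ for general $h$.

**Colored Jones polynomials.** Wong and Au found the leading term of $J_M(4_1;e^{4\pi i/r})$ for small $\alpha=2\pi|1-2M/r|$. The growth rate $\operatorname{Vol}(\alpha)$ was then established for $\alpha<1.2002\ldots$ by Wong and Yang [WY], and for $\alpha<1.7647\ldots$ by Kakuta [Ka].

**Quantum modularity.** Zagier's conjecture [Za] concerns the Kashaev invariant. It is known for $4_1$ and some other knots [GZ, BD]; see [Mu, Wh] for related results. The Kashaev invariant of $4_1$ is related to continued fractions in [BD, AB]. That invariant is a sum of positive terms, whereas the sums $f_M$ have exponentially large cancellations.

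### New results

**Theorem 1 (all roots of unity).** For every rational $\tau\in(0,1)$ with $1/\tau\notin\mathbb Z$,
$$
T(\tau)\asymp\tau^{-1/2}e^{V/\pi\tau}\,T(1/\tau).\tag{3}
$$
For every reduced fraction $h/r=[0;a_1,\dots,a_\ell]\in(0,1)$, written with $a_\ell\ge2$,
$$
\log T(h/r)=\frac V\pi\,(a_1+\dots+a_{\ell-1})+O(\log r).\tag{4}
$$
The implied constants are absolute.

The last partial quotient does not appear in the main term. Thus (4) contains both polynomial growth at Witten's root, where $1/r=[0;r]$, and exponential growth at the Chen–Yang root, where $2/r=[0;\frac{r-1}2,2]$.

**Corollary.**

(a) As $r\to\infty$, $\frac{\pi h}{r}\log T(h/r)\to V$ uniformly for $h$ coprime to $r$ with $2\le h=o(\sqrt r)$. This fails in the range $2\le h\le\delta\sqrt r$ for every $\delta>0$.

(b) For all but $o(\varphi(r))$ of the reduced residues $h$ modulo $r$,
$$\log T(h/r)=\big(12V/\pi^3+o(1)\big)\log r\,\log\log r.$$

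Below, $\sim$ denotes an asymptotic expansion to all orders.

**Theorem 2 (quantum modularity).** For every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ with $c\neq0$ there are constants $\kappa_n(\gamma)$, with $\kappa_0(\gamma)>0$, such that
$$
\frac{T(\gamma X)}{T(X)}\sim X^{1/2}e^{VX/\pi}\sum_{n\ge0}\kappa_n(\gamma)X^{-n}
$$
as $X\to+\infty$ in $\mathbb Q\setminus\mathbb Z$. The error terms do not depend on the denominator of $X$. In particular,
$$
\frac{T(1/X)}{T(X)}\sim\frac{X^{1/2}e^{VX/\pi}}{2^{1/2}\,3^{3/4}}\Big(1+\frac{19\pi}{36\sqrt3\,X}+\cdots\Big).\tag{5}
$$

Formula (2) is the leading term of (5) at $X=r/2$. That case of (5) also proves the existence of the all-orders expansion predicted for $4_1$ in [GW]. The two displayed terms agree with the numerical values found there.

**Theorem 3 (all colors).** Let $r=2N+1$, $1\le M<r$, $s=2M/r$ and $\alpha=2\pi|1-s|$. Uniformly for $\alpha$ in compact subsets of $[0,2\pi/3)$,
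$$
\sin(\pi s)\,J_M(4_1;e^{4\pi i/r})\sim\frac{(-1)^{M+N}(r/2)^{1/2}\,e^{r\operatorname{Vol}(\alpha)/4\pi}}{[(1+2\cos\alpha)(3-2\cos\alpha)]^{1/4}}\Big(1+\sum_{n\ge1}\frac{b_n(\alpha)}{r^n}\Big),
$$
where the $b_n$ are smooth. For $\alpha\ge2\pi/3$ the left side is $O(r^2)$, uniformly.

This proves J. Murakami's conjecture [Ka, Conjecture 1.1] for $4_1$ in the whole hyperbolic range. It also replaces the exponential upper bound of [WA] near $s=1/2$ by a polynomial one.

### Method

We prove a reciprocity law expressing $f_M(\tau)$ through $f_m(1/\tau)$ and a companion sum $g_m(1/\tau)$, where $m\approx M\tau$. Its shape follows the matrix-valued modularity of Garoufalidis and Zagier [GZ]. Its coefficients come from the Andersen–Kashaev state integral [AK] and a variant with a tangent kernel, an idea due to Garoufalidis, Gu, Mariño and Wheeler [GGMW]. To control cancellation, we show that $f$ dominates $g$ in mean square, uniformly over all roots of unity.

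## 2. Uniform mean-square estimates

Define
$$
g_M(\tau)=\sum_{k\ge0}2\sin\big(2\pi(k+1)\tau\big)\,t_{M,k}(\tau).
$$
Both $f_M$ and $g_M$ are odd in $M$. If $\tau=h/r$, both are multiplied by $(-1)^h$ under $M\mapsto M+r$. Write $\mathbb E$ for the mean of a periodic sequence, and $\|x\|^2=\mathbb E|x_M|^2$. Thus $T(\tau)=\frac12\|f(\tau)\|^2$.

**Lemma 4.**

(i) For all $\tau\in\mathbb Q\setminus\mathbb Z$ we have $\|f(\tau)\|\gg1$ and $\|g(\tau)\|\ll\|f(\tau)\|$, with absolute constants.

(ii) There are smooth functions $p_i(x,\tau)$, $1$-periodic in $x$, such that
$$
\sin(2\pi\tau)\,g_M(\tau)=\sum_{i=-1}^1p_i(M\tau,\tau)f_{M+i}(\tau)+O(1).
$$

*Proof.* Put $\theta=\pi\tau$, $s_n=2\sin n\theta$, $c_n=2\cos n\theta$ and $\phi_M=(2M+1)\theta$. Since $s_ms_n=c_{m-n}-c_{m+n}$, we have $t_{M,k}=(-1)^k\prod_{|j|\le k}s_{M+j}$, and
$$
t_{M,k+1}=(c_{2M}-c_{2k+2})\,t_{M,k},\qquad t_{M+1,k+1}=(c_{2M+2k+3}-c_1)\,t_{M,k}.
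$$
Let $u_M=f_M-s_M=\sum_{k\ge0} t_{M,k+1}$ and $g_M^\pm=g_M\pm s_{2M}f_M$. Sum the two relations over $k$, and use
$$
c_{2M+2k+3}=c_{2k+2}\cos\phi_M-s_{2k+2}\sin\phi_M,\qquad c_1=c_{2M}\cos\phi_M+s_{2M}\sin\phi_M .
$$
This gives the first identity below. The second follows from it by $M\mapsto-M-1$:
$$
u_{M+1}+u_M\cos\phi_M=-g_M^+\sin\phi_M,\qquad u_M+u_{M+1}\cos\phi_M=g_{M+1}^-\sin\phi_M.\tag{6}
$$
These identities express $g_M\sin\phi_M$ and $g_M\sin\phi_{M-1}$ through $f_{M-1},f_M,f_{M+1}$ and bounded terms. Expanding $\sin2\theta=\sin(\phi_M-\phi_{M-1})$ gives (ii).

*The lower bound for $f$.* Multiply $g_M^+-g_M^-=2s_{2M}f_M$ by $\sin\phi_M\sin\phi_{M-1}$ and use (6):
$$
u_{M+1}\sin\phi_{M-1}+u_{M-1}\sin\phi_M+u_M\sin4M\theta=O(|f_M|).
$$
Substituting $u_M=f_M-s_M$ shows that the sequence
$$
s_{M+1}\sin\phi_{M-1}+s_{M-1}\sin\phi_M+s_M\sin4M\theta=\tfrac12(c_2c_M-c_{3M}-c_{5M})
$$
has norm $O(\|f\|)$. For $r\ge6$ the six sequences $e^{\pm ijM\theta}$, $j=1,3,5$, are orthonormal, so this norm is at least $1$. For $2\le r\le5$, use $|f_1|=|s_1|\ge1$. Hence $\|f\|\gg1$, and therefore $\|u\|\ll\|f\|$.

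*The upper bound for $g$.* If $\sin2\theta=0$ then $g=0$, so assume $\sin 2\theta\ne0$. Put $w_M^\pm=u_M+ig_M^\pm$. By (6),
$$
w_{M+1}^-=-e^{-i\phi_M}w_M^+.\tag{7}
$$
When $\sin\phi_M=0$, this follows by continuity in the real variable $\tau$.

Let $K^\pm=\mathbb E\big[\overline{w_M^\pm}\,w_{M+2}^\pm\big]$. From $w_{-M}^-=-w_M^+$ we get $K^-=\overline{K^+}$. From (7) we get $K^-=e^{-4i\theta}K^+$. So $K^+=e^{2i\theta}\rho$ with $\rho$ real, and
$$
\begin{aligned}
\rho\sin2\theta&=\tfrac12\operatorname{Im}(K^+-K^-)=\mathbb E[u_Ms_{2M+4}f_{M+2}-s_{2M}f_Mu_{M+2}]\\
&=\mathbb E\big[(s_{2M+4}-s_{2M})f_Mf_{M+2}+(s_{M+2}-s_{M-2})s_{2M}f_M\big].
\end{aligned}
$$
Since $s_{n+2}-s_{n-2}=2c_n\sin2\theta$, the factor $\sin2\theta$ cancels. Thus $|K^+|\ll\|f\|^2$.

On the other hand, two applications of (7) give
$$
w_{M+2}^+=e^{-2i\theta}e^{-2i\phi_M}w_M^++O(|f_{M+1}|+|f_{M+2}|).
$$
Now $|e^{-2i\phi_M}-1|=2|\sin\phi_M|$, and by (6) the sequence $w_M^+\sin\phi_M$ has norm $O(\|f\|)$. Hence
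$$K^+=e^{-2i\theta}\|w^+\|^2+O(\|f\|\,\|w^+\|).$$
It follows that $\|w^+\|^2\ll\|f\|^2+\|f\|\,\|w^+\|$. So $\|w^+\|\ll\|f\|$, and $\|g\|\ll\|f\|$. ∎

## 3. The reciprocity law

For $\tau>0$ and $|\operatorname{Re}z|<(1+\tau)/2$, define
$$
\log D(z)=\int_0^\infty\Big(\frac z{\tau t}-\frac{\sinh2zt}{2\sinh t\,\sinh\tau t}\Big)\frac{dt}t.\tag{8}
$$
This is the hyperbolic gamma function with periods $1,\tau$ at the point $iz$, a normalization of Faddeev's quantum dilogarithm. We use the following standard facts [Ru, §III.A].

* **(D1)** $D$ is meromorphic on $\mathbb C$, with $D(z)D(-z)=1$ and $D(\bar z)=\overline{D(z)}$. Its poles, with multiplicity, are $-\frac{1+\tau}2-k-l\tau$ for integers $k,l\ge0$.
* **(D2)** $D(z+\frac\tau2)=2\cos(\pi z)D(z-\frac\tau2)$ and $D(z+\frac12)=2\cos(\pi z/\tau)D(z-\frac12)$.
* **(D3)** For fixed $\tau$, $|D(x+iy)|\asymp e^{\pi x|y|/\tau}$ as $|y|\to\infty$, locally uniformly in $x$.

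Let
$$\Omega=\{(v,\tau)\in\mathbb R^2:\ \tau>0,\ |v|<\tfrac12+\tfrac1{16}\min(1,\tau)\}.$$
For $(v,\tau)\in\Omega$ put $G(z)=D(z+v)D(z-v)$. Then $G(z)G(-z)=1$, and
$$
\frac{G(z+\frac\tau2)}{G(z-\frac\tau2)}=2\cos2\pi z+2\cos2\pi v,\qquad
\frac{G(z+\frac12)}{G(z-\frac12)}=2\cos\frac{2\pi z}\tau+2\cos\frac{2\pi v}\tau.\tag{9}
$$

**Proposition 5.** There are smooth functions $A,B$ on $\Omega$ with the following properties.

(i) If $M,m\in\mathbb Z$, $v=M\tau-m$ and $(v,\tau)\in\Omega$, then
$$
\Big|(-1)^{M+m+1}f_M(\tau)-A(v,\tau)f_m(1/\tau)+B(v,\tau)g_m(1/\tau)\Big|\le2|B(v,\tau)|+\tfrac12 .
$$

(ii) Let $Z=(\frac{1-\tau}2+\tau\mathbb Z)\cap[0,\frac12]$. Uniformly for $0<\tau\le1$ and $|v|\le\frac12$,
$$
B=O(\tau^{-2}),\qquad A=\sum_{z\in Z}G(z)+O(\tau^{-2}).
$$

*Proof.* **Step 1: a uniform bound for $G$.** Put $p=|v|-\frac{1+\tau}2$, so $p<-\frac{7\tau}{16}$. All poles of $G$ lie in $(-\infty,p]$. The only possible pole in the strip $-\frac\tau2\le\operatorname{Re}w\le0$ is a simple one at $p$. With $\delta=\frac12-|v|$, (D1) and (9) give
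$$
|G(iy)|=1,\qquad |G(-\tfrac\tau2+iy)|^{-2}=4(\sinh^2\pi y+\sin^2\pi\delta).
$$
Consider, on this strip, the two holomorphic functions
$$
G(w)\,e^{\pm\pi iw^2/\tau}\,\frac{w-p}{w-p+1}.
$$
The last factor has modulus at most $1$. On the left boundary its modulus is also at most $2|\delta+iy|$. So both functions are bounded by an absolute constant on the boundary. By (D3) and the Phragmén–Lindelöf principle, the same bound holds inside. Hence, with an absolute constant,
$$
|G(x+iy)|\ll(1+\tau^{-1})\,e^{2\pi x|y|/\tau}\qquad(-\tfrac{3\tau}8\le x\le0).\tag{10}
$$

**Step 2: an antidifference of $G$.** For $\xi\in[-\frac{3\tau}8,-\frac\tau8]$ and $|\operatorname{Re}z-\xi|<\frac\tau2$, define
$$
B=\frac1{2i\tau}\int_{\xi-i\infty}^{\xi+i\infty}G(w)\,dw,\qquad
H(z)=\frac1{2i\tau}\int_{\xi-i\infty}^{\xi+i\infty}G(w)\tan\frac{\pi(z-w)}\tau\,dw.
$$
By (10) and Cauchy's theorem, these converge and do not depend on $\xi$. So $H$ is holomorphic for $-\frac{7\tau}8<\operatorname{Re}z<\frac{3\tau}8$.

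For $-\frac{3\tau}8<\operatorname{Re}z<-\frac\tau8$, both $H(z\pm\frac\tau2)$ have the kernel $\cot\frac{\pi(w-z)}\tau$, with contours on opposite sides of $z$. The residue theorem gives
$$
H(z+\tfrac\tau2)-H(z-\tfrac\tau2)=G(z).\tag{11}
$$
This continues $H$ meromorphically to $\mathbb C$. It is holomorphic for $\operatorname{Re}z>-\frac{7\tau}8$, and its poles lie in $\pm v+\frac12+\mathbb Z+\tau\mathbb Z$.

On $\Sigma=\{-\frac{3\tau}4\le\operatorname{Re}z\le\frac\tau4\}$ we can choose $|\operatorname{Re}z-\xi|\le\frac{3\tau}8$, so that the kernel is bounded by an absolute constant. Therefore
$$
|B|+\sup_\Sigma|H|\ll\tau^{-1}(1+\tau^{-1}).\tag{12}
$$
By dominated convergence, $H(z)\to\pm iB$ as $\operatorname{Im}z\to\pm\infty$, uniformly in $\Sigma$. The same holds for $H(z-1)$. Indeed, by (11) it differs from a value of $H$ in $\Sigma$ by finitely many values of $G$ at points of real part at most $-\frac\tau4$, and these tend to $0$ by (D3).

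On the contours, $w\pm v$ lie in the strip where (8) holds. By (8), each derivative of $\log D$ in $(z,\tau)$ grows at most polynomially in $|\operatorname{Im}z|$, locally uniformly in $\operatorname{Re}z$ and $\tau$. So (10) permits differentiation under the integral sign. Thus $B$ is smooth on $\Omega$, and by (11) so is $H(x)$ for each real $x\ge0$.

**Step 3: the coefficient $A$.** Put $\zeta=2\pi(z-\frac12)/\tau$ and
$$
\lambda(z)=2\cos(2\pi v/\tau)-2\cos\zeta,\qquad P(z)=H(z)-\lambda(z)H(z-1).
$$
By (9), $G(z+\frac\tau2)=\lambda(z)G(z+\frac\tau2-1)$. So (11) shows that $P$ is $\tau$-periodic. It is holomorphic far to the right, hence entire.

The limits in Step 2 give $P(z)-2B\sin\zeta=o(e^{|\operatorname{Im}\zeta|})$ in the period strip $\Sigma$. An entire $2\pi$-periodic function of $\zeta$ with this growth is constant. Call the constant $A$:
$$
P(z)=A+2B\sin\zeta.\tag{13}
$$
Evaluation at $z=1$ shows that $A$ is smooth on $\Omega$.

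**Step 4: the boundary term.** Call $v$ *generic* if $v\notin\mathbb Z+\tau\mathbb Z$. For such $v$ put $R=2\sin(\pi v/\tau)H(-\frac12)$. We claim that
$$
|R|\le2|B|+\tfrac12.\tag{14}
$$
Since $G$ is even in $v$, we may assume $v\ge0$. Let $\beta(w)=\pi(w-v+\frac12)/\tau$ and
$$
\widetilde G(w)=2\cos\beta(w)\,G(w)=D(w+v)D(w-v+1).
$$
As $0\le v<1$, this function is holomorphic for $\operatorname{Re}w>-\frac{1+\tau}2$. We have
$$
\frac{\cos\beta(w)}{\cos(\pi(z-w)/\tau)}=\cos\beta(z)+\sin\beta(z)\tan\frac{\pi(z-w)}\tau.
$$
Taking $\xi=\operatorname{Re}z\in(-\frac{3\tau}8,-\frac\tau8)$ in Step 2, we obtain
$$
2B\cos\beta(z)+2H(z)\sin\beta(z)=\frac1{2\tau}\int_{\mathbb R}\frac{\widetilde G(z+iy)}{\cosh(\pi y/\tau)}\,dy.
$$
By (D3) the integrand is $O(e^{2\pi|y|\operatorname{Re}z/\tau})$. So the right side is holomorphic for $-\frac{1+\tau}2<\operatorname{Re}z<0$, and the identity persists there.

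At $z=-\frac12$, the left side is $2B\cos(\pi v/\tau)-R$. By (D1), $|\widetilde G(-\frac12+iy)|=1$, so the right side has modulus at most $\frac12$. This proves (14).

**Step 5: proof of (i).** By oddness, and since $A,B$ are even in $v$, we may assume $M\ge0$. Then $m\ge0$. First let $v$ be an arbitrary generic value, and put
$$
\mu_k=2\sin(\pi v)\prod_{j=1}^k(2\cos2\pi v-2\cos2\pi j\tau),\qquad
\nu_l=2\sin\frac{\pi v}\tau\prod_{j=1}^l\Big(2\cos\frac{2\pi v}\tau-2\cos\frac{2\pi j}\tau\Big).
$$
By (D1) and (D2),
$$G(\tfrac{\tau-1}2)=\frac{D(v+\frac{\tau-1}2)}{D(v-\frac{\tau-1}2)}=\frac{\sin\pi v}{\sin(\pi v/\tau)}.$$
Induction using (9) then gives
$$
\mu_k=\nu_l\,G\big((k+\tfrac12)\tau-l-\tfrac12\big)\qquad(k,l\ge0).
$$
Let $U_{k,l}=\nu_lH(k\tau-l-\frac12)$, so that $U_{0,0}=R$. By (11) and (13),
$$
U_{k+1,l}-U_{k,l}=\mu_k,\qquad U_{k,l}-U_{k,l+1}=\nu_l\Big(A-2B\sin\frac{2\pi(l+1)}\tau\Big).
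$$
Choose an integer $n\ge M$ with $n\tau\ge m+\frac12$. Telescoping from $(0,0)$ to $(n,m)$ gives
$$
\sum_{k<n}\mu_k-\sum_{l<m}\nu_l\Big(A-2B\sin\frac{2\pi(l+1)}\tau\Big)=\nu_mH(n\tau-m-\tfrac12)-R.
$$
Now let $v\to M\tau-m$ through generic values. Then $\mu_k\to(-1)^mt_{M,k}(\tau)$ and $\nu_l\to(-1)^{M+1}t_{m,l}(1/\tau)$. In particular $\nu_m\to0$, while $H(n\tau-m-\frac12)$ stays bounded. Together with (14), this proves (i).

**Step 6: proof of (ii).** The bound on $B$ is contained in (12). For generic $v$, (13) at $z=\frac12$ reads $A=H(\frac12)+2\sin(\pi v/\tau)R$. So $A=H(\frac12)+O(\tau^{-2})$, and by continuity this holds for all $v$.

Use (11) to move the argument of $H$ from $\frac12$ into $\Sigma$. This produces the terms $G(z)$ with $z\in Z$, and at most one further term with $-\frac\tau4\le z<0$. That term and the remaining value of $H$ are $O(\tau^{-2})$, by (10) and (12). ∎

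## 4. The asymptotics of $A$, and the proof of Theorem 3

We use the following form of Laplace's method.

**Lemma 6.** Let $\psi$ be real and smooth on a compact interval $I$, with a unique maximum at an interior point $x_0$, where $\psi''(x_0)<0$. Let $a(x,\tau)$ be smooth up to $\tau=0$. As $\tau\to0^+$, uniformly in $x_*\in\mathbb R$,
$$
\tau\sum_{x\in(x_*+\tau\mathbb Z)\cap I}a(x,\tau)e^{\psi(x)/\tau}\sim e^{\psi(x_0)/\tau}\sqrt{\frac{2\pi\tau}{|\psi''(x_0)|}}\,\Big(a(x_0,0)+\sum_{n\ge1}d_n\tau^n\Big).
$$
The right side is the Laplace expansion of $\int_Iae^{\psi/\tau}dx$, so it does not depend on $x_*$. In smooth compact families the expansion is uniform and its coefficients are smooth.

*Proof.* Inserting a smooth cutoff $\chi$, equal to $1$ near $x_0$ and supported in the interior of $I$, causes an exponentially small error. The function $F=\chi ae^{(\psi-\psi(x_0))/\tau}$ satisfies $\|F^{(n)}\|_{L^1}=O_n(\tau^{-n/2})$. Poisson summation therefore gives, for each $n\ge2$,
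$$
\Big|\tau\sum_kF(x_*+k\tau)-\int F\Big|\le\sum_{k\ne0}|\widehat F(k/\tau)|=O_n(\tau^{n/2}).
$$
Now apply Laplace's method to $\int F$. ∎

For $|v|<\frac13$ put $S(v)=\operatorname{Vol}(2\pi|v|)/2\pi$. For $\frac13\le|v|\le\frac12$ put $S(v)=0$.

**Lemma 7.** For $0<\tau\le1$ and $|v|\le\frac12$ we have $|A(v,\tau)|\ll\tau^{-2}e^{S(v)/\tau}$. Locally uniformly for $|v|<\frac13$,
$$
A(v,\tau)\sim\tau^{-1/2}e^{S(v)/\tau}\sum_{n\ge0}A_n(v)\tau^n,\qquad A_0(v)=[(1+2\cos2\pi v)(3-2\cos2\pi v)]^{-1/4}.
$$
The functions $S$ and $A_n$ are smooth on $(-\frac13,\frac13)$. There, $S$ is strictly decreasing in $|v|$, with $S(0)=V/2\pi$ and $S''(0)=-2\pi\sqrt3$.

*Proof.* Let
$$L(x)=\int_0^x\log|2\cos\pi t|\,dt=\tfrac1\pi\Lambda(\tfrac\pi2-\pi x).$$
This function is odd and $1$-periodic. For $|x|\le\frac12$ it equals $\int_0^\infty\big(x-\frac{\sinh2xt}{2\sinh t}\big)\frac{dt}{t^2}$, as one sees by differentiating and using (8) and (D2). Hence, for $|x|\le\frac12$,
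$$
\log D(x)=\frac{L(x)}\tau+\varrho(x,\tau),\qquad
\varrho(x,\tau)=\int_0^\infty\frac{\sinh2xt}{2\sinh t}\Big(\frac1{\tau t}-\frac1{\sinh\tau t}\Big)\frac{dt}t.\tag{15}
$$
Since $|\sinh2xt|\le\sinh t$, the function $\varrho$ is bounded by an absolute constant. All derivatives of $1/u-1/\sinh u$ are bounded on $\mathbb R$. So $\varrho$ is smooth up to $\tau=0$ for $|x|<\frac12$, and $\varrho=\frac{\pi\tau}{24}\tan\pi x+O(\tau^3)$ there.

By (D2), $|D(x)|\le2|D(x-1)|$ for $\frac12\le x\le1$. So $|D(x)|\ll e^{L(x)/\tau}$ on $[-\frac12,1]$, and
$$
|G(z)|\ll e^{W(z,v)/\tau}\quad(0\le z\le\tfrac12),\qquad W(z,v)=L(z+v)+L(z-v).
$$
We have $W(0,v)=W(\frac12,v)=0$ and $\partial_zW=\log|2\cos2\pi z+2\cos2\pi v|$. The expression inside the absolute value decreases strictly on $[0,\frac12]$ and ends at a nonpositive value. So $W$ increases, then decreases, then increases, where the first or last stage may be absent.

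If $|v|\ge\frac13$, the first stage is absent, so $W\le0$. If $|v|<\frac13$, then $W(\cdot,v)$ has a unique, positive maximum at the point $z_v$ given by
$$
2\cos2\pi z_v+2\cos2\pi v=1,\qquad0<z_v<\tfrac12-|v|.
$$
Formula (1), with $\vartheta=\frac\pi2-\pi z_v$, gives $W(z_v,v)=S(v)$. The upper bound now follows from Proposition 5(ii).

For the expansion, apply Lemma 6 on a small interval around $z_v$, using (15). The other terms in Proposition 5(ii) are exponentially smaller. Since $\partial_z^2W(z_v,v)=-4\pi\sin2\pi z_v$, we get $A_0=(2\sin2\pi z_v)^{-1/2}$, which is the stated value.

Finally, $S'(v)=\log\frac{\cos\pi(z_v+v)}{\cos\pi(z_v-v)}$ is negative for $0<v<\frac13$. As $z_0=\frac13$, it gives $S''(0)=-2\pi\sqrt3$. ∎

**Proof of Theorem 3.** Apply Proposition 5 with $\tau=2/r$ and with $m\in\{0,1,2\}$ nearest to $s=M\tau$. We have $g_m(r/2)=0$, $f_0(r/2)=f_2(r/2)=0$ and $f_1(r/2)=2(-1)^N$. Hence
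$$
\sin(\pi s)J_M=\tfrac12f_M(\tau)=\begin{cases}(-1)^{M+N}A(s-1,\tau)+O(r^2),&m=1,\\ O(r^2),&m\neq1.\end{cases}
$$
Lemma 7 completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Let $X\to+\infty$ in $\mathbb Q\setminus\mathbb Z$, and put
$$\varepsilon=1/X,\qquad \mathcal N(X)=T(X)X^{1/2}e^{VX/\pi}.$$
By Lemma 4, $\mathcal N(X)\gg e^{VX/\pi}$. Call a function of $X$ *admissible* if it has an expansion $\mathcal N(X)\sum_{n\ge n_0}d_nX^{-n}$ for some $n_0\in\mathbb Z$, with constant coefficients and with errors independent of the denominator of $X$.

A *weight* is a smooth function $\Xi$ on $(\mathbb R/\mathbb Z)\times[0,\varepsilon_0]$, for some $\varepsilon_0>0$. For a weight $\Xi$ and an integer $j$, define
$$
C_{j,\Xi}(\tau)=\mathbb E\big[\Xi(M\tau,\varepsilon)f_M(\tau)f_{M+j}(\tau)\big].
$$
In particular $C_{0,1}=2T$.

For $\tau=h/r>0$, define $m(M)\in\mathbb Z$ by $M\tau-m(M)\in[-\frac12,\frac12)$. Then $m(M+r)=m(M)+h$, and each value is taken at most $1+1/\tau$ times. So if $|x_m|$ is $h$-periodic,
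$$
\mathbb E_M|x_{m(M)}|^2\le(1+\tau)\|x\|^2.\tag{16}
$$

### 5.1 The case $\tau=1/(X+d)$

Fix $d\in\mathbb Z$. With $m=m(M)$ and $v=M\tau-m$, write
$$
f_M(\tau)=(-1)^{M+m+1}\mathbf 1_{|v|\le1/4}\,A(v,\tau)f_m(1/\tau)+E_M.
$$
Proposition 5, Lemma 7, (16) and Lemma 4(i) give
$$
\|E\|\ll\tau^{-2}\big(1+\|g(1/\tau)\|+e^{S(1/4)/\tau}\|f(1/\tau)\|\big)\ll\tau^{-2}e^{S(1/4)/\tau}\|f(1/\tau)\|.
$$
The main term has norm $O(\tau^{-2}e^{S(0)/\tau}\|f(1/\tau)\|)$. Also $\|f(1/\tau)\|^2=2T(X)$ and $S(\frac14)<S(0)$. By Cauchy–Schwarz, up to an error exponentially smaller than $\mathcal N(X)$, the quantity $C_{j,\Xi}(\tau)$ equals
$$
\frac{(-1)^j}h\sum_{m\bmod h}f_m(1/\tau)^2\cdot\tau\sum_{\substack{v\in-m+\tau\mathbb Z\\|v|,\,|v+j\tau|\le1/4}}\Xi(v,\varepsilon)A(v,\tau)A(v+j\tau,\tau).
$$
The function $(S(v+j\tau)-S(v))/\tau$ is smooth up to $\tau=0$. So by Lemma 7, for every $n$ the inner summand is $\tau^{-1}e^{2S(v)/\tau}$ times the sum of a smooth function and an $O(\tau^n)$ error. By Lemma 6, the inner sum has an expansion that is uniform in $m$ and *independent of $m$*. Therefore $C_{j,\Xi}(1/(X+d))$ is admissible.

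For $j=d=0$ and $\Xi=1$, this shows that $T(\tau)/T(1/\tau)$ has the same expansion as $\int_{-1/4}^{1/4}A(v,\tau)^2\,dv$. Its leading term is
$$
\tau^{-1}3^{-1/2}e^{V/\pi\tau}\sqrt{\frac{2\pi\tau}{4\pi\sqrt3}}=2^{-1/2}3^{-3/4}\tau^{-1/2}e^{V/\pi\tau}.
$$

By the proof of Lemma 7, the full expansion is the Laplace expansion at $(z,z',v)=(\frac13,\frac13,0)$ of
$$
\tau^{-2}\iiint D(z+v)D(z-v)D(z'+v)D(z'-v)\,dz\,dz'\,dv.
$$
To find the next coefficient, put $\hbar=\pi\tau$. By (15),
$$
\log D\big(\tfrac13+\tfrac\xi\pi\big)=\frac1\hbar\Big(\frac V4-\frac{\sqrt3}2\xi^2-\frac23\xi^3-\frac{\sqrt3}3\xi^4+\cdots\Big)+\frac{\sqrt3}{24}\hbar+\cdots.
$$
Let $\xi_1,\dots,\xi_4$ correspond to the four arguments of $D$, and let $\eta=\hbar/(4\sqrt3)$. In the associated Gaussian, each $\xi_i$ has variance $3\eta$ and covariances $\eta,\eta,-\eta$ with the other three. Wick's formula gives $\langle\sum\xi_i^4\rangle=108\eta^2$ and $\langle(\sum\xi_i^3)^2\rangle=1968\eta^3$. The first relative correction is therefore
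$$
\frac{\sqrt3}6\hbar-\frac{\sqrt3}{3\hbar}\,108\eta^2+\frac2{9\hbar^2}\,1968\eta^3=\frac{19\hbar}{36\sqrt3}.
$$
This proves (5).

### 5.2 Proof of Theorem 1

By (5), estimate (3) holds for $\tau\le\tau_0$, where $\tau_0>0$ is an absolute constant.

Now let $\tau$ be a rational in a fixed compact subset of $(0,\infty)$, with $\tau,1/\tau\notin\mathbb Z$. Then $A$ and $B$ are bounded for $|v|\le\frac12$. Proposition 5(i), (16) and Lemma 4(i) give
$$
\|f(\tau)\|\ll1+\|f(1/\tau)\|+\|g(1/\tau)\|\ll\|f(1/\tau)\|.
$$
The same holds with $\tau$ and $1/\tau$ exchanged. So for such $\tau$,
$$
T(\tau)\asymp T(1/\tau).\tag{17}
$$
Applied on $[\tau_0,1]$, this completes the proof of (3).

Put $\tau_i=[0;a_i,\dots,a_\ell]$ for $1\le i\le\ell$. For $i<\ell$ we have $1/\tau_i=a_i+\tau_{i+1}\notin\mathbb Z$, so (3) gives
$$
\log T(\tau_i)-\log T(\tau_{i+1})=\frac V\pi a_i+\frac12\log a_i+O(1).
$$
For $\tau_\ell=1/a_\ell$ we have $f_m(a_\ell)=g_m(a_\ell)=0$. Proposition 5 and Lemma 4 then give $1\ll T(\tau_\ell)\ll a_\ell^4$. Summing over $i$, and using $\prod a_i\le r$ and $\ell=O(\log r)$, proves (4). ∎

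### 5.3 Proof of Theorem 2

We prove the following two statements for all $\gamma\in GL_2(\mathbb Z)$ with $c\ge1$, by induction on $c$:

1. Every $C_{j,\Xi}(\gamma X)$ is admissible.
2. $T(\gamma X)\asymp\mathcal N(X)$ for large $X$.

They imply the theorem, because statement 2 forces the expansion of $T(\gamma X)/\mathcal N(X)$ to start with a positive constant.

We have $f_M(\tau+1)=(-1)^Mf_M(\tau)$ and $f_M(-\tau)=-f_M(\tau)$. So both statements are unaffected by replacing $\gamma X$ with $\pm\gamma X+n$, $n\in\mathbb Z$. If $c=1$, we may therefore assume $\gamma X=1/(X+d)$, which was treated in §5.1.

If $c\ge2$, we may assume $0<a<c$. Put
$$
\tau=\gamma X=\frac hr,\qquad\sigma=\frac1\tau=\frac{cX+d}{aX+b}.
$$
The induction hypothesis applies to $\sigma$. Both $\tau$ and $\sigma$ are smooth functions of $\varepsilon$, with positive values and nonzero derivatives at $\varepsilon=0$. In particular, neither is an integer for large $X$. Statement 2 follows from (17).

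It also follows that $\varepsilon/\sin2\pi\sigma$ is smooth at $\varepsilon=0$. Use Lemma 4(ii) to eliminate $g_m(\sigma)$ from Proposition 5(i). For large $X$ and $v=M\tau-m$ with $|v|\le\frac12+\frac a{32c}$, this gives
$$
f_M(\tau)=(-1)^{M+m}X\sum_{i=-1}^1q_i(v,m\sigma,\varepsilon)f_{m+i}(\sigma)+O(X),\tag{18}
$$
where the $q_i$ are smooth and $1$-periodic in their second variable.

Choose a smooth function $\chi$, supported in $|v|<\frac12+\frac a{32c}$, with $\sum_{m\in\mathbb Z}\chi(x-m)=1$. Insert
$$
1=\sum_{m,n\in\mathbb Z}\chi(v)\,\chi(v+j\tau-n),\qquad v=M\tau-m,
$$
into $C_{j,\Xi}(\tau)$. Only a fixed finite set of $n$ contributes. Apply (18) to the pairs $(M,m)$ and $(M+j,m+n)$. The product of the two signs is $(-1)^{j+n}$, and $\Xi(M\tau,\varepsilon)=\Xi(v,\varepsilon)$.

The summands are invariant under $(M,m)\mapsto(M+r,m+h)$. So $\frac1r\sum_{M\bmod r}\sum_{m\in\mathbb Z}$ can be replaced by $\frac\tau h\sum_{m\bmod h}\sum_{M\in\mathbb Z}$. Note that $v=\tau(M-m\sigma)$. Up to an error $O(X^2(1+\|f(\sigma)\|))$, we obtain a finite sum of terms
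$$
X^2\,\mathbb E_m\big[\Xi'(m\sigma,\varepsilon)f_{m+i}(\sigma)f_{m+i'}(\sigma)\big],\qquad
\Xi'(x,\varepsilon)=\tau\sum_{M\in\mathbb Z}Y\big(\tau(M-x),x,\varepsilon\big).
$$
Here $Y$ is smooth, compactly supported in its first variable and $1$-periodic in its second. Thus $\Xi'$ is a weight, and so is $\Xi''(x,\varepsilon)=\Xi'(x-i\sigma,\varepsilon)$.

After shifting $m$, each term equals $X^2C_{i'-i,\Xi''}(\sigma)$, which is admissible by induction. The error is $O(X^2\mathcal N(X)^{1/2})$, which is exponentially smaller than $\mathcal N(X)$. This proves statement 1. ∎

### 5.4 Proof of the Corollary

(a) For $h\ge2$ we have $\ell\ge2$, $a_1=\lfloor r/h\rfloor$ and $a_2+\dots+a_\ell\le h$. So (4) gives
$$\log T(h/r)=\frac{Vr}{\pi h}+O(h+\log r),$$
which proves the limit.

For sharpness, take $h/r=[0;kn,n,2]$ with $k$ fixed and $n\to\infty$. Then $h/\sqrt r\to\sqrt{2/k}$, while (4) gives $\frac{\pi h}r\log T(h/r)\to(1+\frac1k)V$.

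(b) For all but $o(\varphi(r))$ reduced residues $h$, one has $a_1+\dots+a_\ell=(12/\pi^2+o(1))\log r\log\log r$ [ABH, Theorem 1].

The denominator $r'$ of the penultimate convergent satisfies $hr'\equiv\pm1\pmod r$ and $r'\le r/a_\ell$. So $a_\ell>\log r$ for at most $2r/\log r=o(\varphi(r))$ values of $h$. Now apply (4). ∎
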